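\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\CB}{\mathscr C}
\newcommand{\fa}{\mathfrak a}
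\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\vac}{\mathbf 1}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\stars}{\[\ast\ast\ast\]}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\title[Restricted conformal blocks of arbitrary twisted modules]
{Restricted conformal blocks of arbitrary twisted modules, and total restriction in genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the restriction theorem of Gao, Liu, and Zhu from generalized Verma modules on totally ramified orbicurves to arbitrary weak twisted modules, restricted to arbitrary generating subspaces, on Galois covers with any finite group. This yields a fusion rules theorem for the irreducible modules of a vertex operator algebra that need not be rational. In genus zero we also dispense with the unrestricted marked point on which such theorems rely. In particular, for modules generated by vectors $u_1,\dots,u_n$, the space of coinvariants is the cokernel of the map $\alpha\mapsto(\alpha u_1,\dots,\alpha u_n)$ from the chiral Lie algebra to the \emph{direct sum} of the modules. This last statement fails in every positive genus.
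\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A restriction theorem identifies conformal blocks, which are functionals on a tensor product of modules over a vertex operator algebra (VOA), with functionals on a much smaller subspace. Gao, Liu, and Zhu \cite{GLZ} proved one for twisted generalized Verma modules on totally ramified orbicurves. We remove the hypotheses on the modules and on the cover, and then show that in genus zero all the marked points can be restricted at once.

\subsection{History of restriction theorems}

For affine Lie algebras, all but one of the modules in a space of conformal blocks can be replaced by their bottom levels \cite{Be,Ueno}. For a general VOA, Frenkel and Zhu \cite{FZ} asserted that the intertwining operators among irreducible modules $M^1,M^2,M^3$ form the space
\begin{equation}\label{eq:FZ}
\bigl(M^3(0)^*\otimes_{A(V)}A(M^1)\otimes_{A(V)}M^2(0)\bigr)^*.
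\end{equation}
Li \cite{Li1,Li2} found a counterexample, and proved the formula when $M^2$ and $(M^3)'$ are generalized Verma modules.

The main theorem of \cite{GLZ} puts these results in a common framework. On a totally ramified cyclic cover, the modules at the branch points are cut down to their bottom levels, and the chiral Lie algebra is cut down to its part of degree $\le0$ at those points. The restriction map is injective for lowest-weight modules, and bijective if these are generalized Verma modules. It thus computes the blocks of irreducible modules when $V$ is $g$-rational. The proof needs at least one point to be left unrestricted.

Several related results are available. Yiyi Zhu \cite{YZ} treats three commuting automorphisms of a strongly rational VOA. Liu \cite{Liu} restricts only one of three points, so that only one Verma hypothesis remains. Huang and Yang \cite{HY} pass to higher levels. Gui and Zhang \cite{GZ} represent untwisted blocks in all genera by a dual fusion product. Untwisted cyclic modules are treated in the recent preprint \cite{PV}, and the principle that a cyclic module is the vacuum module of a modified chiral algebra goes back to Beilinson and Drinfeld \cite[\S3.6]{BD}. We claim no novelty for the untwisted, cyclic case of Theorem~\ref{A} below.

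Less is known when every point is restricted. Damiolini and Gibney \cite{DG} showed that genus zero blocks are determined by their values on bottom levels if $V$ is strongly generated in weight one, and Chakravarty and Liu \cite{CL} study this property for other VOAs. We know of no earlier result that determines, for a general VOA, which functionals on the bottom levels occur.

\subsection{Main results}

Let $V=\bigoplus_{k\ge0}V_k$ be a VOA with $\dim V_k<\infty$. No simplicity, rationality, or cofiniteness is assumed. Let a finite group $G$ act on $V$, and let $\widetilde X\to X$ be any $G$-cover of a connected smooth projective complex curve. Fix a nonempty finite set $S=P\sqcup Q\subset X$ containing the branch points. Let $\cE$ be the space of \emph{currents} with poles in $S$ (\S\ref{ss:currents}); the twisted chiral Lie algebra is its quotient by total derivatives.

Attach weak twisted modules $M^p$ and $N^q$ to the points $p\in P$ and $q\in Q$, and choose a subspace $U^q$ generating each $N^q$. Put
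\[
M=\bigotimes_{p\in P}M^p,\qquad N=\bigotimes_{q\in Q}N^q,\qquad U=\bigotimes_{q\in Q}U^q.
\]
The space of coinvariants is $\VV(M,N)=(M\otimes N)/\cE(M\otimes N)$, and its dual $\CB(M,N)$ is the space of conformal blocks. We call $\psi\in(M\otimes U)^*$ a \textbf{saturated restricted conformal block} if
\begin{equation}\label{eq:sat}
\psi\Bigl(\sum_i\alpha_i(m\otimes u_i)\Bigr)=0
\quad\text{whenever } m\in M,\ \alpha_i\in\cE,\ u_i\in U,\ \sum_i\alpha_iu_i\in U.
\end{equation}
These are the Ward identities that involve one application of currents to $M\otimes U$ and do not leave that space. Writing $\CB^{\rm sat}(M,U)$ for the space of such $\psi$, we have a restriction map
\[
\pi\colon\CB(M,N)\longrightarrow\CB^{\rm sat}(M,U).
\]
Our first result (Theorem~\ref{thm:restriction} and Corollary~\ref{cor:Lie}) says that no other identities are needed.

\begin{THM}\label{A}
If $P\ne\emptyset$, then $\pi$ is an isomorphism, for all weak twisted modules and all generating subspaces. Moreover:
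\begin{enumerate}
\item If each $N^q$ is a generalized Verma module with bottom level $U^q$, then $\CB^{\rm sat}(M,U)$ consists of the functionals invariant under the currents of degree $\le0$ along $Q$.
\item Suppose each $U^q$ is finite-dimensional, and each $N^q$ is either irreducible, or lowest-weight with $U^q\subset N^q(0)$. Then $\CB^{\rm sat}(M,U)$ consists of the functionals invariant under the currents that preserve every $U^q$.
\end{enumerate}
\end{THM}

The space in (1) is the space of restricted conformal blocks of \cite{GLZ}, so Theorem~\ref{A} contains the main theorem of that paper.

\stars

The one hypothesis left is $P\neq\emptyset$. Suppose now that $P=\emptyset$, so that $M=\CC$, and put
\[
U^{(1)}=\sum_{x\in S}N^x\otimes\bigotimes_{y\ne x}U^y\ \subset N.
\]
The following is our main new result (Theorem~\ref{thm:total} and Corollary~\ref{cor:exact}).

\begin{THM}\label{B}
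Let $X=\PP^1$, the cover being arbitrary, and let $P=\emptyset$. For all weak twisted modules and all generating subspaces,
\[
N/\cE N\cong U^{(1)}/\cE U.
\]
Consequently $\pi$ is surjective, and its kernel is dual to $\coker(\cE\otimes U\to U^{(1)}/U)$.
\end{THM}

When the $U^x$ are lines, the tensor product disappears from the answer (Corollary~\ref{cor:additive}).

\begin{COR}\label{C}
Let $X=\PP^1$, and let each $N^x$ be generated by a nonzero vector $u_x$. Then
\[
\cE\xrightarrow{\ \alpha\mapsto(\alpha u_x)_x\ }\bigoplus_{x\in S}N^x\longrightarrow N/\cE N\longrightarrow0
\]
is exact. All conformal blocks vanish on $\bigotimes_xu_x$ if and only if some current has every $u_x$ as an eigenvector, with eigenvalues of nonzero sum.
\end{COR}

Thus, in genus zero, the vanishing of a correlator is always explained by the conservation of a single charge.

\stars

For irreducible admissible modules, the currents in Theorem~\ref{A}(2) can be read off from the twisted Zhu algebras $A_{g_q}(V)$. Given ideals $I_q\subset A_{g_q}(V)$, we define an explicit quotient $\cA_I(M)$ of $M$ in \S\ref{ss:AI} and prove the following (Theorem~\ref{thm:Zhu}).

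\begin{THM}\label{D}
Let $P\ne\emptyset$, and suppose that each $A_{g_q}(V)/I_q$ is finite-dimensional and semisimple. Then $\cA_I(M)$ is a right module over $\cA=\bigotimes_qA_{g_q}(V)$, and
\[
\VV(M,N)\cong\cA_I(M)\otimes_{\cA}U
\]
for all irreducible admissible $N^q$ whose bottom levels $U^q$ are annihilated by $I_q$.
\end{THM}

This covers all irreducible modules with finite-dimensional bottom levels, since $I_q$ may be taken to be the annihilator of $U^q$. If the Zhu algebras are finite-dimensional, their radicals serve for all irreducible modules at once. For three points we obtain the relations that must be added to \eqref{eq:FZ} to make the original assertion of Frenkel and Zhu true (Corollary~\ref{cor:fusion}).

We also show where these statements stop. The currents of degree $\le0$ suffice for all data only in the Verma case (Proposition~\ref{prop:converse}). In general no one space of currents serves for all irreducible modules (Example~\ref{ex:Vir}). In Theorem~\ref{B}, the map $\pi$ need not be injective (Example~\ref{ex:lattice}), and surjectivity can fail over every curve of positive genus (Example~\ref{ex:genus}).

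\subsection{Outline of this paper}

In \S\ref{s:prelim} we set up local and global currents. In \S\ref{s:D} we construct a twisted module that represents conformal blocks. Theorem~\ref{A} is proved in \S\ref{s:restriction}. In \S\ref{s:zero} we prove Theorem~\ref{B}; the geometric input is that the complement of the diagonal in $\PP^1\times\PP^1$ is affine. Irreducible modules and fusion rules are the subject of \S\ref{s:coinv}.

\section{Preliminaries}\label{s:prelim}

This section restates the axioms of a twisted module in a form suited to curves, and records the facts that we quote.

\subsection{Local currents and twisted modules}

Let $g$ be an automorphism of $V$ with $g^T=1$. For $r\in\frac1T\ZZ$, put $V^{[r]}=\{a\in V: ga=e^{2\pi\mathrm ir}a\}$. A \textbf{local current} of \emph{weight} $\le k$ and \emph{order} $\ge R$ is a series
\[
\xi=\sum_{r\in\frac1T\ZZ,\ r\ge R}a_rz^r\,dz,\qquad a_r\in V^{[r]}_{\le k}.
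\]
The local currents form a space $\cE_g$. Those of weight $\le k$ form a subspace $\cE_g^k$, which is finite-dimensional over $\CC(\!(z)\!)$.

A \textbf{smooth action} on a vector space $W$ is a linear map $\cE_g\to\End W$ such that, for each $v\in W$ and each $k$, all currents of weight $\le k$ and sufficiently high order kill $v$. We write $a_{(r)}$ for the operator given by $az^rdz$.

A \textbf{local kernel} is an expression
\begin{equation}\label{eq:kernel}
F=(z-w)^{-l}\sum_{r,s\ge-R}c_{r,s}\,z^rw^s\,dz\,dw,\qquad l\in\ZZ_{\ge0},\quad c_{r,s}\in V^{[r]}_{\le k}\otimes V^{[s]}_{\le k}.
\end{equation}
Replacing $a\otimes b$ by $Y(a,z-w)b$ and taking the residue at $z=w$ gives a local current $\mu(F)$. On monomials,
\begin{equation}\label{eq:mu}
\mu\Bigl(\frac{(a\otimes b)z^rw^s}{(z-w)^l}dz\,dw\Bigr)=\sum_{i\ge0}\binom ri(a_{(i-l)}b)\,w^{r+s-i}dw.
\end{equation}
Only $i<2k+l$ contributes, because $V$ has no negative weights. Put $[\xi,\eta]=\mu(\xi(z)\otimes\eta(w))$. If $\xi,\eta$ have weight $\le k$ and orders $\ge R,R'$, then $[\xi,\eta]$ has weight $\le2k$ and order $\ge R+R'-2k$.

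Suppose $W$ carries a smooth action. Expanding $F$ in increasing powers of $w$ gives $\sum_i\xi_i(z)\otimes\eta_i(w)$, with monomials $\eta_i$ whose orders tend to infinity. Expanding in increasing powers of $z$ gives a similar sum $\sum_i\xi'_i(z)\otimes\eta'_i(w)$, with monomials $\xi'_i$. We obtain finite sums
\[
F^>v=\sum_i\xi_i\eta_iv,\qquad F^<v=\sum_i\eta_i'\xi_i'v,
\]
and we define the \textbf{Jacobi defect} $J(F)=F^>-F^<-\mu(F)\in\End W$.

\begin{lemma}\label{lem:cont}
Given $v\in W$ and $k,l,R$, there is $K$ such that $J(F)v=0$ for every kernel \eqref{eq:kernel} involving only terms with $r+s\ge K$.
\end{lemma}

\begin{proof}
Choose $s_0$ so that currents of weight $\le k$ and order $>s_0$ kill $v$. The vectors $b_{(s)}v$ with $b\in V^{[s]}_{\le k}$ and $-R\le s\le s_0$ span a finite-dimensional space. In $F^>v$ they are acted on by currents of weight $\le k$ and order $\ge K-l-s_0$. So $F^>v=0$ for large $K$, and likewise $F^<v=0$. Finally, $\mu(F)$ has weight $\le2k+l$ and order $\ge K-2k-l$.
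\end{proof}

The equations $J(F)=0$ for monomial kernels are the components of the twisted Jacobi identity. By Lemma~\ref{lem:cont}, a \textbf{weak $g$-twisted module} in the sense of \cite{DLM} is therefore a space with a smooth action such that $\vac_{(r)}=\delta_{r,-1}$ and $J(F)=0$ for all local kernels $F$. In particular, $[\xi,\eta]$ acts as $\xi\eta-\eta\xi$. From now on, ``module'' means weak twisted module.

The next lemma is standard; compare \cite[\S4.5]{LL}. We give the proof that will be globalized in \S\ref{s:zero}.

\begin{lemma}\label{lem:product}
Let $v$ be a vector in a module and $\xi,\eta\in\cE_g$. Then $\xi\eta v=\zeta v$ for some $\zeta\in\cE_g$. Hence the submodule generated by a subspace $U$ is $\cE_gU$.
\end{lemma}

\begin{proof}
Expanding the numerator of $(z-w)^{2K}/(z-w)^{2K}$, write $1=e_1+e_2$, where the numerator of $e_1$ is divisible by $z^K$ and that of $e_2$ by $w^K$. Put $F_i=e_i\,\xi(z)\otimes\eta(w)$. For large $K$ we have $F_1^<v=F_2^>v=0$. Then $\xi\eta v=F_1^>v=\mu(F_1)v$.
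\end{proof}

\begin{corollary}\label{cor:graph}
Let $N,W$ be modules, and let $U$ generate $N$. A linear map $\theta\colon U\to W$ extends to a homomorphism $N\to W$ if and only if every relation $\sum_i\xi_iu_i=0$, with $\xi_i\in\cE_g$ and $u_i\in U$, implies $\sum_i\xi_i\theta(u_i)=0$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:product}, the condition says that the submodule of $N\oplus W$ generated by the graph of $\theta$ meets $W$ trivially. That submodule is then the graph of the extension. The converse is clear.
\end{proof}

\subsection{Twisted Zhu algebras}\label{ss:Zhu}

For $d\in\frac1T\ZZ$ and homogeneous $a\in V^{[-d]}$, put $a\md d=az^{\wt a-1-d}dz$, and extend linearly in $a$. We say that $a\md d$ has \emph{degree} $d$. Every local current is uniquely a sum $\sum_da_d\md d$ with $d$ bounded above. This defines subspaces $\cE_{g,\le0}$ and $\cE_{g,<0}$. A module is \emph{admissible} if it has a grading $N=\bigoplus_{n\in\frac1T\ZZ_{\ge0}}N(n)$ in which $a\md d$ has degree $d$.

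We use the following results of Dong, Li, and Mason \cite[\S\S5--7]{DLM} on the algebra $A_g(V)$, which is a quotient $a\mapsto[a]$ of $V^{[0]}$.
\begin{itemize}
\item For any module $W$, the subspace $\Omega(W)$ killed by $\cE_{g,<0}$ is an $A_g(V)$-module, with $[a]$ acting as $a\md0$.
\item Each $A_g(V)$-module $U$ is the bottom level of an admissible \emph{generalized Verma module} $\mathsf M(U)$, generated by $U$. Every $A_g(V)$-linear map $U\to\Omega(W)$ extends to a homomorphism $\mathsf M(U)\to W$.
\item Taking bottom levels gives a bijection from isomorphism classes of irreducible admissible modules, normalized by $N(0)\ne0$, to those of irreducible $A_g(V)$-modules.
\end{itemize}
A \emph{lowest-weight module} is an admissible module generated by an irreducible bottom level.

\subsection{Currents on an orbicurve}\label{ss:currents}

From \cite[Chapter 6]{FBZ} we quote the following. Every smooth curve carries vector bundles $\cV_{\le k}$, with union $\cV$, compatible with \'etale pullback and with automorphisms of $V$. A local coordinate $z$ trivializes $\cV_{\le k}$ with fibre $V_{\le k}$. Meromorphic germs of $\cV\otimes\Omega$ at a point $y$ act on the fibre $\cV_y$ by
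\begin{equation}\label{eq:fibre}
(a\,h(z)dz)\cdot b=\Res_{z=z(y)}h(z)\,Y(a,z-z(y))b\,dz,
\end{equation}
and this action does not depend on the coordinate.

Let $\widetilde X\to X$ and $S$ be as in the introduction, and put $C=X\setminus S$. Following \cite{FS}, let $\cF_k$ be the $G$-invariant direct image of $\cV_{\le k}\otimes\Omega_{\widetilde X}$. It is a vector bundle on $X$. The \textbf{currents} are the elements of
\[
\cE=\bigcup_k\cE^k,\qquad \cE^k=\Gamma(C,\cF_k).
\]

For each $x\in S$, fix a holomorphic coordinate $z$ vanishing at $x$, a point above $x$ with ramification index $T_x$, and a root $z^{1/T_x}$ near that point. Let $g_x$ be the element of its stabilizer with $g_x^*z^{1/T_x}=e^{2\pi\mathrm i/T_x}z^{1/T_x}$, and write $\cE_x=\cE_{g_x}$. The trivialization by $z$ identifies the sections of $\cF_k$ on the punctured formal disc at $x$ with $\cE_x^k$. This gives the expansion map $\iota_x\colon\cE\to\cE_x$. The formal sections of $\cF_k(-Rx)$ form a lattice in $\cE^k_x$. As $R$ varies, these lattices are cofinal with those defined by order.

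A current $\alpha$ acts on a $g_x$-twisted module through $\iota_x\alpha$. On a tensor product it acts by the sum of these operators.

A \textbf{global kernel} is a section $f$ of some $\cF_k\boxtimes\cF_{k'}$ on $C^2\setminus\Delta$, where $\Delta$ is the diagonal. Its expansion at $(x,x)$ is a local kernel $f_x$. For $y\in C$, applying \eqref{eq:fibre} to $f(\,\cdot\,,y)$ gives the value at $y$ of a current $\mu(f)\in\cE$. In any coordinate, $\mu$ is the differential operator \eqref{eq:mu}. So $\mu(f)$ is indeed regular and of bounded weight, and
\begin{equation}\label{eq:muiota}
\iota_x\mu(f)=\mu(f_x).
\end{equation}
In particular, $[\alpha,\beta]=\mu(\alpha\boxtimes\beta)$ acts on modules as the commutator of $\alpha$ and $\beta$.

\begin{lemma}[Approximation]\label{lem:approx}
Let $Q$ be a proper subset of $S$.
\begin{enumerate}
\item Given $\xi_q\in\cE^k_q$ for $q\in Q$, there is $\alpha\in\cE^k$ such that every $\iota_q\alpha-\xi_q$ has order as high as we wish.
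\item Given local kernels $F_q$ and vectors $v_q$ in spaces with smooth $\cE_q$-actions, there is a global kernel $f$ with $J(f_q)v_q=J(F_q)v_q$ for all $q\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $X'=C\cup Q$ is affine. On an affine variety, a vector bundle has sections with any prescribed jets at finitely many points. Applying this to $\cF_k(RQ)$ for large $R$ gives (1).

For (2), choose $k,l,R$ so that each $F_q$ is a formal section at $(q,q)$ of the bundle
\[
(\cF_k(RQ)\boxtimes\cF_k(RQ))(l\Delta)
\]
on $X'\times X'$. Take a section $f$ whose jets at these points agree with those of the $F_q$ to high order, and apply Lemma~\ref{lem:cont} to $f_q-F_q$.
\end{proof}

In the situation of (1), we say that $\alpha$ \emph{approximates} $(\xi_q)$. The order is always taken so high that $\iota_q\alpha$ and $\xi_q$ agree on the finitely many vectors under discussion.

\section{The module of smooth functionals}\label{s:D}

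In this section, we represent conformal blocks by a module inside $M^*$. The construction follows Kazhdan--Lusztig \cite{KL}, Huang--Lepowsky \cite{HL}, Li \cite{Li2}, and Gui--Zhang \cite{GZ}. We need it for weak twisted modules on an arbitrary cover, and we obtain the Jacobi identity from a residue formula.

\subsection{The sum of the Jacobi defects}

\begin{proposition}\label{prop:defect}
Let $W$ carry smooth actions of $\cE_x$ for $x\in S$, commuting for distinct points. Let $\varphi\in W^*$ vanish on $\cE W$. Then, for every global kernel $f$ and every $v\in W$,
\[
\sum_{x\in S}\varphi\bigl(J(f_x)v\bigr)=0.
\]
\end{proposition}

\begin{proof}
For $x\ne y$, the expansion of $f$ at $(x,y)$ is a double series with exponents bounded below. Let a monomial $(a\otimes b)z^rw^s$ act as the product of $a_{(r)}$ at $x$ and $b_{(s)}$ at $y$. Since the two actions commute, only finitely many monomials act nontrivially on $v$. Call the resulting vector $f_{xy}v$.

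Fix $y\in S$ and expand $f$ in its second variable at $y$:
\[
f=\sum_i\alpha_i\otimes\eta_i,
\]
where the $\eta_i\in\cE_y$ run through a basis of monomials. The diagonal does not meet $C\times\{y\}$, so each $\alpha_i$ is regular on $C$ and belongs to $\cE$. Moreover, $\sum_i\iota_x\alpha_i\otimes\eta_i$ is the expansion of $f$ at $(x,y)$ in increasing powers of $w$. Only finitely many $\eta_iv$ are nonzero, and
\[
0=\sum_i\varphi(\alpha_i\eta_iv)=\varphi(f_y^>v)+\sum_{x\ne y}\varphi(f_{xy}v).
\]
Summing over $y$ gives $\sum_x\varphi(f_x^>v)=-\sum_{x\ne y}\varphi(f_{xy}v)$, where the right side is a sum over ordered pairs. Expanding in the first variable gives the same formula for $\sum_x\varphi(f_x^<v)$. Finally, $\sum_x\varphi(\mu(f_x)v)=\varphi(\mu(f)v)=0$ by \eqref{eq:muiota}.
\end{proof}

\subsection{Representability of conformal blocks}

Let $S=P\sqcup Q$ with $P\ne\emptyset$, and let $M=\bigotimes_{p\in P}M^p$. Currents act on $M^*$ by $(\alpha\chi)(m)=-\chi(\alpha m)$, and
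\begin{equation}\label{eq:comm}
\alpha\beta\chi-\beta\alpha\chi=[\alpha,\beta]\chi.
\end{equation}

\begin{definition}
A functional $\chi\in M^*$ is \textbf{smooth} if, for each $k$, it is killed by all $\alpha\in\cE^k$ of sufficiently high order along $Q$. The smooth functionals form a subspace $D=D(M)$. A \textbf{$Q$-module} is a vector space with commuting structures of $g_q$-twisted module for $q\in Q$.
\end{definition}

\begin{theorem}\label{thm:D}
The space $D$ is a $Q$-module on which each $\alpha\in\cE$ acts as $\sum_{q\in Q}\iota_q\alpha$. For every $Q$-module $N$, the identification $(M\otimes N)^*=\Hom(N,M^*)$ restricts to
\[
\CB(M,N)=\Hom_Q(N,D).
\]
\end{theorem}

\begin{proof}
\emph{The actions.} If $\beta$ is fixed and $\alpha\in\cE^k$ has high order along $Q$, then $[\alpha,\beta]$ has bounded weight and high order along $Q$. By \eqref{eq:comm}, $\cE D\subset D$.

For $\xi\in\cE_Q:=\bigoplus_q\cE_q$ and $\chi\in D$, put $\xi\chi=\alpha\chi$, where $\alpha$ approximates $\xi$ closely. Smoothness makes this independent of $\alpha$. It is also independent of the weight bound $k$, since an approximation in $\cE^k$ is one in $\cE^{k'}$ for $k'\ge k$. We obtain smooth actions of the $\cE_q$, compatible with that of $\cE$.

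The identity $\xi\eta\chi-\eta\xi\chi=[\xi,\eta]\chi$ holds when $\xi,\eta$ come from $\cE$. For fixed $\eta$ and $\chi$, none of its three terms changes when $\xi$ is replaced by a close approximation. So it holds for arbitrary $\xi$ and global $\eta$. The same argument with the roles exchanged extends it to all $\eta$. In particular, the actions at distinct points commute.

\emph{The vacuum axiom.} Let $h\in\CC(\!(z)\!)$. Choose a differential $\sigma$ on $C$ that approximates $h\,dz$ at $q$ and $0$ on $Q\setminus\{q\}$. The current $\vac\otimes\sigma$ acts on $M^*$ by $-\sum_{p\in P}\Res_p\sigma$. By the residue theorem, this equals $\Res_{z=0}h\,dz$.

\emph{The Jacobi identity.} Apply Proposition~\ref{prop:defect} to $W=M\otimes D$ and the evaluation functional. The defects at the points of $P$ vanish, because the $M^p$ are modules. Hence $\sum_{q\in Q}J(f_q)\chi=0$ for every global kernel $f$ and every $\chi\in D$. Let $F$ be a local kernel at one point of $Q$. Applying Lemma~\ref{lem:approx}(2) to $F$ and to the zero kernels at the other points gives $J(F)\chi=0$.

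\emph{Representability.} A conformal block is an $\cE$-linear map $N\to M^*$. Its image lies in $D$, since the actions on $N$ are smooth. By approximation, a map $N\to D$ is $\cE$-linear if and only if it is $\cE_Q$-linear.
\end{proof}

\section{Restriction to generating subspaces}\label{s:restriction}

Throughout this section $P\ne\emptyset$, and $M,N,U$ are as in the introduction. To $\psi\in(M\otimes U)^*$ we associate the map
\[
\theta_\psi\colon U\to M^*,\qquad\theta_\psi(u)(m)=\psi(m\otimes u).
\]

\subsection{Saturated restricted conformal blocks}

\begin{lemma}\label{lem:multi}
Let $\theta\colon U\to D$ be linear. Suppose that, for each $q\in Q$ and each $u'\in\bigotimes_{q'\ne q}U^{q'}$, the map $u\mapsto\theta(u\otimes u')$ extends to a homomorphism $N^q\to D$. Then $\theta$ extends to a homomorphism of $Q$-modules $N\to D$.
\end{lemma}

\begin{proof}
Consider the map
\[
\bigotimes_q(\cE_q\otimes U^q)\longrightarrow D,\qquad
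\bigotimes_q(\xi_q\otimes u_q)\longmapsto\Bigl(\prod_q\xi_q\Bigr)\theta\Bigl(\bigotimes_qu_q\Bigr).
\]
Fix all the variables except those at $q$. The map is then the composite of the surjection $\cE_q\otimes U^q\to N^q$, a homomorphism $N^q\to D$, and an operator commuting with $\cE_q$. It therefore factors through a homomorphism $N\to D$. Taking every $\xi_q=\vac z^{-1}dz$ shows that this extends $\theta$.
\end{proof}

\begin{theorem}\label{thm:restriction}
The map $\pi\colon\CB(M,N)\to\CB^{\rm sat}(M,U)$ is an isomorphism.
\end{theorem}

\begin{proof}
Since $U$ generates the $Q$-module $N$, injectivity follows from Theorem~\ref{thm:D}.

Let $\psi$ satisfy \eqref{eq:sat}, and put $\theta=\theta_\psi$. Then
\begin{equation}\label{eq:rel}
\sum_i\alpha_iu_i=0\quad\Longrightarrow\quad\sum_i\alpha_i\theta(u_i)=0\qquad(\alpha_i\in\cE,\ u_i\in U).
\end{equation}
In particular, every current that kills $u$ kills $\theta(u)$, so $\theta(U)\subset D$.

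Fix $q$ and $u'$ as in Lemma~\ref{lem:multi}, and let $\sum_i\xi_iu_i=0$ be a relation in $N^q$ with $u_i\in U^q$. Choose $\alpha_i$ approximating $\xi_i$ at $q$ and $0$ on $Q\setminus\{q\}$, so closely that $\alpha_i$ agrees with $\xi_i$ on both $u_i\otimes u'$ and $\theta(u_i\otimes u')$. By \eqref{eq:rel}, $\sum_i\xi_i\theta(u_i\otimes u')=0$. Corollary~\ref{cor:graph} and Lemma~\ref{lem:multi} now extend $\theta$ to a homomorphism $N\to D$. By Theorem~\ref{thm:D}, this is a conformal block restricting to $\psi$.
\end{proof}

\subsection{Description by invariant functionals}

\begin{definition}
Let $U_0$ generate a $g$-twisted module $N_0$, and let $\fp\subset\cE_g$ be a subspace preserving $U_0$. We call $\fp$ \textbf{sufficient} for $(N_0,U_0)$ if:
\begin{enumerate}
\item for each $k$, all currents of weight $\le k$ and high enough order lie in $\fp$ and kill $U_0$;
\item every $\fp$-linear map from $U_0$ to a module extends to a homomorphism from $N_0$.
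\end{enumerate}
For a family of subspaces $\fp_q\subset\cE_q$, put $\cE_\fp=\{\alpha\in\cE:\iota_q\alpha\in\fp_q\text{ for all }q\in Q\}$.
\end{definition}

\begin{proposition}\label{prop:Lie}
If each $\fp_q$ is sufficient for $(N^q,U^q)$, then the following conditions on $\psi\in(M\otimes U)^*$ are equivalent:
\begin{enumerate}
\item $\psi$ is saturated;
\item $\psi$ is $\cE_\fp$-invariant;
\item $\theta_\psi$ takes values in $D$ and is $\fp_q$-linear for every $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). Assume (2). Currents of bounded weight and high order along $Q$ lie in $\cE_\fp$ and kill $U$, so $\theta_\psi(U)\subset D$. A close approximation to an element of $\fp_q\subset\cE_Q$ lies in $\cE_\fp$. This gives (3). If (3) holds, then $\psi$ extends to a conformal block by Lemma~\ref{lem:multi} and Theorem~\ref{thm:D}, so it is saturated.
\end{proof}

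\begin{lemma}\label{lem:stab}
Let $U_1,\dots,U_n$ be nonzero finite-dimensional subspaces generating $g$-twisted modules $N_1,\dots,N_n$. Let $\fs$ be the space of local currents preserving every $U_i$. If $\fs\to\prod_i\End U_i$ is surjective, then $\fs$ is sufficient for each $(N_i,U_i)$.
\end{lemma}

\begin{proof}
The first condition holds by finite-dimensionality. Let $\theta\colon U_1\to W$ be $\fs$-linear. List bases of $U_1,\dots,U_n$, in this order, as $\mathbf u=(u_1,\dots,u_t)$. Regard $\mathbf u$ as a vector in the direct sum of the $t$ corresponding modules. Let $\mathbf w\in W^t$ have entries $\theta(u_j)$ for the basis vectors of $U_1$, and $0$ for the others.

A current killing $\mathbf u$ lies in $\fs$, and hence kills $\mathbf w$. By Corollary~\ref{cor:graph}, there is a homomorphism $\Theta\colon\cE_g\mathbf u\to W^t$ with $\Theta(\mathbf u)=\mathbf w$. Given $u\in U_1$, choose $\xi\in\fs$ with $\xi\mathbf u=(u,0,\dots,0)$. Then $\Theta(u,0,\dots,0)=\xi\mathbf w=(\theta(u),0,\dots,0)$. Thus $\cE_g\mathbf u$ contains the first summand $N_1$, and the first component of $\Theta|_{N_1}$ extends $\theta$.
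\end{proof}

\begin{corollary}\label{cor:Lie}
We have $\CB(M,N)\cong\CB^{\rm sat}(M,U)=\bigl((M\otimes U)/\cE_\fp(M\otimes U)\bigr)^*$ if, at each $q\in Q$, one of the following holds:
\begin{enumerate}
\item $N^q=\mathsf M(U^q)$ and $\fp_q=\cE_{g_q,\le0}$;
\item $N^q$ is irreducible, $\dim U^q<\infty$, and $\fp_q$ is the stabilizer of $U^q$;
\item $N^q$ is lowest-weight, $U^q\subset N^q(0)$ is finite-dimensional, and $\fp_q$ is the stabilizer of $U^q$.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that $\fp_q$ is sufficient. In case (1), this is the universal property recalled in \S\ref{ss:Zhu}.

An irreducible module over a complex algebra of countable dimension has only scalar endomorphisms. So, by the density theorem, every endomorphism of a finite-dimensional subspace is induced by an element of the algebra. In case (3), apply this to $A_{g_q}(V)$ and $N^q(0)$. In case (2), apply it to the algebra generated by the operators $a_{(r)}$ on $N^q$. Then use Lemma~\ref{lem:product} in $(N^q)^{\dim U^q}$ to replace the resulting operator on $U^q$ by a current. In both cases Lemma~\ref{lem:stab} applies with $n=1$.
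\end{proof}

\section{Total restriction in genus zero}\label{s:zero}

So far, the unrestricted point has absorbed the poles created by approximation. In this section, we let the diagonal absorb them instead. This is possible because $\Delta$ is an ample divisor on $\PP^1\times\PP^1$. The argument can be seen as dual to the extension of sections from the formal neighbourhood of an ample divisor, as in \cite{HM}.

\subsection{Products of currents on the projective line}

The following is a global version of Lemma~\ref{lem:product}.

\begin{lemma}\label{lem:global}
Let $X=\PP^1$ and $S=\{p\}\sqcup Q$. Fix vectors $u_q\in N^q$ for $q\in Q$, and a weight $k$. Every $\alpha\in\cE^k$ of sufficiently high order along $Q$ has the following property. For every vector $m$ in a $g_p$-twisted module and every $\eta\in\cE_p$, there is $\gamma\in\cE$ such that
\[
\gamma m=\alpha\eta m,\qquad\gamma u_q=0\quad\text{for all }q\in Q.
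\]
\end{lemma}

\begin{proof}
Call a subspace of $\cE_x^j$ \emph{negligible for} a vector if it consists of currents of order $\ge R$, for some $R$ such that all currents in $\cE^j_x$ of order $\ge R$ kill that vector. For each $j$, choose $R_j$ so that the formal sections of $\cH_j=\cF_j(-R_jQ)$ at each $q\in Q$ are negligible for $u_q$. We require that $\alpha\in\Gamma(X\setminus\{p\},\cH_k)$. This condition does not depend on $m$ or $\eta$.

Let $\eta$ have weight $\le k'$. Choose $e>0$ so that $\eta$ is a formal section of $\cH_{k'}(ep)$ at $p$, and so that the formal sections at $p$ of $\cH_k(-ep)$ and of $\cH_{k'}(-ep)$ are negligible for $m$. Consider the vector bundle
\[
\cK=\cH_k(-ep)\boxtimes\cH_{k'}(ep)\qquad\text{on}\qquad Z=(\PP^1\times\PP^1)\setminus\Delta.
\]
Regard the divisor $2ep$ as a finite subscheme of $X$. Because the diagonal has been removed,
\[
Z_0:=Z\cap(X\times2ep)=(X\setminus\{p\})\times2ep.
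\]
Hence $\alpha\boxtimes\eta$ defines a section of $\cK$ on the closed subscheme $Z_0$. The surface $Z$ is affine, so this section lifts to $f\in\Gamma(Z,\cK)$. Put $\gamma=\mu(f)$. By \eqref{eq:muiota} and the Jacobi identity, $\gamma$ acts on a module at $x\in S$ as $f_x^>-f_x^<$.

For some $l$, the series $(z-w)^lf_x$ is a formal section of $\cH_k(-ep)\boxtimes\cH_{k'}(ep)$ at $(x,x)$. Expanding $(z-w)^{-l}$ in increasing powers of one variable does not lower the order in that variable. Therefore
\[
f_q^>u_q=f_q^<u_q=0\quad(q\in Q),\qquad f_p^<m=0.
\]
Finally, the expansion of $f$ in the second variable at $p$ differs from $\alpha\otimes\eta$ by terms whose second factors are formal sections of $\cH_{k'}(-ep)$. These are negligible for $m$, so $f_p^>m=\alpha\eta m$.
\end{proof}

\subsection{The restriction theorem without unrestricted points}

Attach to every $x\in S$ a module $N^x$ with a generating subspace $U^x$. Put
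\[
N_S=\bigotimes_{x\in S}N^x,\qquad U_S=\bigotimes_{x\in S}U^x,\qquad
U_S^{(1)}=\sum_{x\in S}N^x\otimes\bigotimes_{y\ne x}U^y.
\]
Note that $\cE U_S\subset U_S^{(1)}$.

\begin{theorem}\label{thm:total}
If $X=\PP^1$, then the natural map $U_S^{(1)}/\cE U_S\to N_S/\cE N_S$ is an isomorphism.
\end{theorem}

\begin{proof}
We prove the dual statement: a functional $\Psi$ on $U^{(1)}_S$ that vanishes on $\cE U_S$ extends uniquely to a conformal block. Choose $p\in S$, and apply the preceding sections with $P=\{p\}$, $Q=S\setminus\{p\}$, and $M=N^p$. Thus $N_S=M\otimes N$ and $U_S=U^p\otimes U$. Since $M\otimes U\subset U_S^{(1)}$, uniqueness follows from Theorem~\ref{thm:restriction}.

For existence, define $\theta\colon U\to M^*$ by $\theta(u)(m)=\Psi(m\otimes u)$.

\emph{Step 1: $\theta$ takes values in $D$.} Let $u=\bigotimes_qu_q$, and let $\alpha\in\cE^k$ be as in Lemma~\ref{lem:global}. The space $M$ is spanned by the vectors $\eta m$ with $\eta\in\cE_p$ and $m\in U^p$. With $\gamma$ given by that lemma,
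\[
\theta(u)(\alpha\eta m)=\Psi(\gamma m\otimes u)=\Psi\bigl(\gamma(m\otimes u)\bigr)=0.
\]
So $\alpha\theta(u)=0$, and $\theta(u)$ is smooth.

\emph{Step 2: for $q\in Q$, $\xi\in\cE_q$, $u\in U$, and $m\in U^p$,}
\begin{equation}\label{eq:step2}
(\xi\theta(u))(m)=\Psi(m\otimes\xi u).
\end{equation}
Let $\alpha$ approximate $\xi$ at $q$ and $0$ on $Q\setminus\{q\}$. The two sides are then $-\Psi(\alpha m\otimes u)$ and $\Psi(m\otimes\alpha u)$. They agree because $m\otimes u\in U_S$.

\emph{Step 3: let $q\in Q$ and $\chi\in D$. If $\zeta\chi$ vanishes on $U^p$ for all $\zeta\in\cE_q$, then $\chi=0$.} Let $\eta\in\cE_p$ and $m\in U^p$. Apply Lemma~\ref{lem:approx}(1) to the proper subset $S\setminus\{q\}$, obtaining $\beta$ that approximates $\eta$ at $p$ and $0$ on $Q\setminus\{q\}$. Then
\[
\chi(\eta m)=\chi(\beta m)=-(\beta\chi)(m)=-\bigl((\iota_q\beta)\chi\bigr)(m)=0.
\]

\emph{Step 4: $\theta$ respects the relations of each $N^q$.} Let $\sum_i\xi_iu_i=0$ with $\xi_i\in\cE_q$ and $u_i\in U^q$. Fix $u'\in\bigotimes_{q'\in Q\setminus\{q\}}U^{q'}$, and put $\chi_i=\theta(u_i\otimes u')$ and $\chi=\sum_i\xi_i\chi_i$. Let $\zeta\in\cE_q$. Lemma~\ref{lem:product}, applied to $(u_i,\chi_i)\in N^q\oplus D$, gives $\zeta_i\in\cE_q$ with
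\[
\zeta_iu_i=\zeta\xi_iu_i,\qquad\zeta_i\chi_i=\zeta\xi_i\chi_i.
\]
For $m\in U^p$, equation \eqref{eq:step2} yields
\[
(\zeta\chi)(m)=\sum_i(\zeta_i\chi_i)(m)=\Psi\Bigl(m\otimes\zeta\sum_i\xi_iu_i\otimes u'\Bigr)=0.
\]
By Step 3, $\chi=0$.

Corollary~\ref{cor:graph} and Lemma~\ref{lem:multi} now extend $\theta$ to a homomorphism $N\to D$, which is a conformal block by Theorem~\ref{thm:D}. It agrees with $\Psi$ on $M\otimes U$ by construction, and on the other summands of $U^{(1)}_S$ by \eqref{eq:step2}.
\end{proof}

\begin{corollary}\label{cor:exact}
If $X=\PP^1$, then $U_S\cap\cE N_S=U_S\cap\cE U_S$, and there is an exact sequence
\[
0\to\frac{U_S}{U_S\cap\cE U_S}\to\frac{N_S}{\cE N_S}\to
\coker\Bigl(\cE\otimes U_S\to\bigoplus_{x\in S}\frac{N^x}{U^x}\otimes\bigotimes_{y\ne x}U^y\Bigr)\to0.
\]
\end{corollary}

\begin{proof}
The direct sum on the right is $U_S^{(1)}/U_S$. Apply Theorem~\ref{thm:total}.
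\end{proof}

The first term is dual to the space of saturated blocks for $P=\emptyset$, so this completes the proof of Theorem~\ref{B}. For bottom levels, the last term is the exact obstruction, on a smooth genus zero curve, to the surjection onto coinvariants used in \cite{DG} and discussed in the introduction of \cite{GLZ}.

\begin{corollary}\label{cor:additive}
Let $X=\PP^1$, and let each $N^x$ be generated by a vector $u_x\ne0$. Then
\[
N_S/\cE N_S\cong\Bigl(\bigoplus_{x\in S}N^x\Bigr)\Big/\bigl\{(\alpha u_x)_x:\alpha\in\cE\bigr\}.
\]
All conformal blocks vanish on $u=\bigotimes_xu_x$ if and only if some $\alpha\in\cE$ satisfies $\alpha u_x=c_xu_x$ for all $x$, with $\sum_xc_x\ne0$.
\end{corollary}

\begin{proof}
Take $U^x=\CC u_x$. Replacing one factor of $u$ at a time defines a surjection $\bigoplus_xN^x\to U_S^{(1)}$ that sends $(\alpha u_x)_x$ to $\alpha u$. Its kernel consists of the tuples $(c_xu_x)_x$ with $\sum_xc_x=0$. Such a tuple comes from the current $\vac\otimes\sigma$, where $\sigma$ is a differential on $C$ with residues $c_x$. The first assertion now follows from Theorem~\ref{thm:total}.

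By the same theorem, $u\in\cE N_S$ if and only if $u=\alpha u$ for some $\alpha$. This means that $\alpha u_x=c_xu_x$ for all $x$, with $\sum_xc_x=1$.
\end{proof}

\subsection{Limits of total restriction}

\begin{example}[injectivity can fail; compare \cite{DG}]\label{ex:lattice}
Let $V=V_L$, where $L=\ZZ\lambda$ and $(\lambda,\lambda)=6$. Attach $V_{L+\lambda/3}$ to each of three points of $\PP^1$. The space of blocks is one-dimensional, since the three cosets sum to zero \cite{DL}. The primary vector $\lambda(-1)\vac$ of weight one defines a current that acts as $2$ on each bottom level $\CC e^{\lambda/3}$. So every block vanishes on the tensor product of the bottom levels.
\end{example}

\begin{example}[surjectivity can fail in every positive genus]\label{ex:genus}
Let $X$ have positive genus, and let $\widetilde X\to X$ be the \'etale double cover given by a nontrivial line bundle $\mathcal L$ of order two. Take the commutative VOA $V=V_0=\CC\vac\oplus\CC e$ with $e^2=\vac$, and let the involution send $e$ to $-e$. Mark one point, with $N_S=V$ and $U_S=\CC\vac$. Then
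\[
\cE=\vac\otimes\Gamma(C,\Omega)\ \oplus\ e\otimes\Gamma(C,\Omega\otimes\mathcal L),
\]
and a current acts as multiplication by its residue. Residues vanish on the first summand. They do not vanish on the second, since $H^1(X,\Omega\otimes\mathcal L)=0$. Hence $\cE U_S=\CC e$, whereas $\cE N_S=N_S$. There is a nonzero saturated block, but no nonzero conformal block.

Failure also occurs for an untwisted, strongly rational VOA. Take $V=V_{E_8}$ at the origin of $\CC/(\ZZ+\tau\ZZ)$, with the flat coordinate and $\tau=e^{2\pi\mathrm i/3}$. An elliptic function with a single pole has no residue, so $\cE\vac\subset L_{-1}V$ and $\vac\notin\cE\vac$. The space of blocks is one-dimensional \cite{DGT} and contains Zhu's trace functional \cite{Zhu}. Its value on $\vac$ is the character $j^{1/3}$, which has a simple zero at $\tau$. Its value on the conformal vector is a nonzero multiple of the derivative of the character. So this functional spans the blocks and vanishes on $\vac$.
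\end{example}

\section{The space of coinvariants of irreducible modules}\label{s:coinv}

In this section, we return to arbitrary genus and $P\ne\emptyset$, and express the saturated constraint for irreducible modules through twisted Zhu algebras.

\subsection{Description by twisted Zhu algebras}\label{ss:AI}

For $d\in\frac1T\ZZ$, homogeneous $b\in V^{[d]}$, and $v$ in an untwisted module, put
\[
b\cdot_dv=\Res_zY(b,z)v\,(1+z)^{\wt b-1+d},
\]
and extend linearly in $b$. Formula \eqref{eq:mu} gives
\begin{equation}\label{eq:pairing}
[b\md{-d},a\md d]=(b\cdot_da)\md0\qquad(a\in V^{[-d]},\ b\in V^{[d]}).
\end{equation}
For an ideal $I\subset A_g(V)$, define
\begin{align*}
V_{I,d}&=\{a\in V^{[-d]}:[b\cdot_da]\in I\text{ for all }b\in V^{[d]}\}\qquad(d>0),\\
\fs_I&=\Bigl\{\sum_da_d\md d\in\cE_g: a_d\in V_{I,d}\text{ for all }d>0\Bigr\},\\
\fa_I&=\Bigl\{\sum_da_d\md d\in\fs_I:[a_0]\in I\Bigr\}.
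\end{align*}

\begin{lemma}\label{lem:ann}
Suppose $A_g(V)/I$ is finite-dimensional and semisimple, with irreducible modules $U_1,\dots,U_n$. Let $N_i$ be the irreducible admissible module with bottom level $U_i$. Then $\fs_I$ is the joint stabilizer and $\fa_I$ the joint annihilator of the $U_i$. Moreover, $\fs_I$ is sufficient for each $(N_i,U_i)$.
\end{lemma}

\begin{proof}
Let $u\in U_i$ and $d>0$. By irreducibility, $a\md du=0$ if and only if the submodule it generates has zero bottom level. By Lemma~\ref{lem:product}, that bottom level consists of the vectors $b\md{-d}a\md du$. By \eqref{eq:pairing}, these equal $[b\cdot_da]u$. Thus $a\md d$ kills every $U_i$ exactly when $a\in V_{I,d}$. This identifies the stabilizer and the annihilator. The currents of degree zero map onto $A_g(V)/I=\prod_i\End U_i$, so Lemma~\ref{lem:stab} gives the last assertion.
\end{proof}

Given ideals $I_q\subset A_{g_q}(V)$ for $q\in Q$, put $\fa=(\fa_{I_q})_{q\in Q}$ and
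\[
\cA_I(M)=M/\cE_\fa M,\qquad\cA=\bigotimes_{q\in Q}A_{g_q}(V).
\]

\begin{theorem}\label{thm:Zhu}
Suppose each $A_{g_q}(V)/I_q$ is finite-dimensional and semisimple. Then $\cA_I(M)$ is a right $\cA$-module. If the $N^q$ are irreducible admissible modules whose bottom levels $U^q$ are killed by $I_q$, then
\[
\VV(M,N)\cong\cA_I(M)\otimes_\cA U.
\]
\end{theorem}

\begin{proof}
Each $\fa_{I_q}$ contains $\cE_{g_q,<0}$. By approximation, the dual of $\cA_I(M)$ is therefore the subspace $D_I\subset D$ killed by all the $\fa_{I_q}$. Lemma~\ref{lem:ann} shows that $[\fa_{I_q},a\md0]\subset\fa_{I_q}$. Hence the currents of degree zero preserve $D_I$, which is a left $\cA$-module by \S\ref{ss:Zhu}.

Let $\alpha$ approximate $a\md0$ at $q$ and $0$ on $Q\setminus\{q\}$, with errors of negative degree. Then $\alpha$ acts as $[a]\in A_{g_q}(V)$ on all of $D_I$. Since it preserves $D_I=(\cE_\fa M)^\perp$, it preserves $\cE_\fa M$. So the action on $D_I$ is the transpose of a right action on $\cA_I(M)$, given by $m\cdot[a]=-\alpha m$.

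By Lemma~\ref{lem:ann}, Proposition~\ref{prop:Lie}, and Theorem~\ref{thm:restriction}, restriction identifies $\CB(M,N)$ with
\[
\Hom_\cA(U,D_I)=(\cA_I(M)\otimes_\cA U)^*.
\]
Thus $\VV(M,N)$ and $\cA_I(M)\otimes_\cA U$ are the same quotient of $M\otimes U$.
\end{proof}

\subsection{The fusion rules theorem for irreducible modules}

Consider the \emph{twisted projective line}, the cover of $\PP^1$ obtained by adjoining $z^{1/T}$. Here $a\md d$ is a global current, of degree $d$ at $0$ and degree $-d$ at $\infty$, and every local current of pure degree at either point arises in this way. On a contragredient module $W'$ at $\infty$, it acts as minus the transpose of its action on $W$. On an untwisted module at $1$, it acts as $v\mapsto a\cdot_{-d}v$.

Let $M^1$ be an untwisted admissible module with $L_0=h_1+n$ on $M^1(n)$. Let $M^2,M^3$ be irreducible admissible $g$-twisted modules with finite-dimensional homogeneous components. Attach $(M^3)',M^1,M^2$ to $\infty,1,0$. We quote two facts from \cite[\S\S4 and 6]{GLZ}. First, the conformal blocks form a space isomorphic to that of intertwining operators of type $\binom{M^3}{M^1\,M^2}$. Second, the functionals on $M^3(0)^*\otimes M^1\otimes M^2(0)$ that are invariant under the currents of degree $\le0$ at $0$ and $\infty$ form the space
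\begin{equation}\label{eq:FZg}
\bigl(M^3(0)^*\otimes_{A_g(V)}A_g(M^1)\otimes_{A_g(V)}M^2(0)\bigr)^*,
\end{equation}
where $A_g(M^1)$ is the twisted Frenkel--Zhu bimodule.

\begin{corollary}\label{cor:fusion}
Let $I_2,I_3\subset A_g(V)$ be the annihilators of $M^2(0)$ and $M^3(0)$. The space of intertwining operators of type $\binom{M^3}{M^1\,M^2}$ is isomorphic to the space of functionals in \eqref{eq:FZg} that vanish whenever the middle factor is the class of
\begin{align*}
&a\cdot_{-d}v,&&\text{where }a\in V^{[-d]}\text{ and }[b\cdot_da]\in I_2\text{ for all }b\in V^{[d]},\text{ or of}\\
&b\cdot_{d}v,&&\text{where }b\in V^{[d]}\text{ and }[b\cdot_da]\in I_3\text{ for all }a\in V^{[-d]},
\end{align*}
with $d>0$ and $v\in M^1$.
\end{corollary}

\begin{proof}
The modules $M^2$ and $(M^3)'$ are irreducible. By Corollary~\ref{cor:Lie}, the blocks correspond to the functionals invariant under the currents that preserve both bottom levels. Subtract from such a current its finitely many components of positive degree at $0$ and at $\infty$. What remains has degree $\le0$ at both points. The subtracted currents kill both bottom levels, and are of two kinds.

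The first kind is $a\md d$, with $d>0$, killing $M^2(0)$. By Lemma~\ref{lem:ann}, this is the stated condition on $a$. The second kind is $b\md{-d}$, with $d>0$, killing $M^3(0)^*$. This means that $b\md{-d}M^3(d)=0$. Since $M^3(d)$ is spanned by the vectors $a\md du$ with $u\in M^3(0)$, formula \eqref{eq:pairing} turns this into the stated condition on $b$. The two kinds act on $M^1$ as $a\cdot_{-d}$ and $b\cdot_d$ respectively.
\end{proof}

\subsection{Necessity of the saturation}

In the next two statements we use the twisted projective line with $Q=\{0\}$ and $P=\{\infty\}$. For every admissible $W$, the canonical pairing on $W'\otimes W$ is then a conformal block.

\begin{proposition}\label{prop:converse}
Let $N$ be admissible, $U=N(0)$, and $\fp=\cE_{g,\le0}$. Restriction from $\CB(M,N)$ to the $\cE_\fp$-invariant functionals on $M\otimes U$ is bijective for all admissible $M$ if and only if the natural map $\kappa\colon\mathsf M(U)\to N$ is an isomorphism.
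\end{proposition}

\begin{proof}
One direction is Corollary~\ref{cor:Lie}. For the other, first take $M=(\coker\kappa)'$. The canonical pairing gives a block on $M\otimes N$ that restricts to zero, so $\coker\kappa=0$.

Next take $M=\mathsf M(U)'$. The restriction of the canonical pairing to $M\otimes U$ extends to a block on $M\otimes N$. Its pullback along $\kappa$ is the canonical pairing, by the injectivity in Theorem~\ref{thm:restriction}. That pairing is nondegenerate, so $\ker\kappa=0$.
\end{proof}

\begin{example}[the constraint must depend on the module]\label{ex:Vir}
Let $V$ be the universal Virasoro VOA of central charge $c$. Suppose a space $\fp$ of local currents preserves the bottom level of every irreducible module $L(c,h)$. The Verma module $M(c,h)$, with generator $v_h$, is irreducible for all but countably many $h$. For each current $\xi$, the coordinates of $\xi v_h$ in the Poincar\'e--Birkhoff--Witt basis are polynomials in $h$. Hence $\fp$ also preserves $\CC v_0\subset M(c,0)$.

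The canonical pairing on $M(c,0)'\otimes\CC v_0$ is therefore $\cE_\fp$-invariant. By the proof of Proposition~\ref{prop:converse}, it does not come from a block for $L(c,0)$, because $M(c,0)$ is reducible. So no single space of currents computes the blocks of all the $L(c,h)$.
\end{example}

\end{document}
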